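\documentclass[preprint,amsmath,amssymb,aps,showkeys]{revtex4}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{Microstructure of Lovelock black holes in anti-de Sitter spacetime via $P-V$ criticality and graviton stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the sign of the normalised Ruppeiner curvature $R_N$ of spherical Lovelock-AdS black holes, for any order, any dimension $d\ge5$ and couplings of any sign. It is controlled by the function that governs gravitational perturbations. Every neutral black hole with positive heat capacity and no graviton ghost at its horizon has $R_N<0$, which signals attraction, and obeys a bound that is sharp in every odd dimension. The ghost condition is unnecessary in Gauss-Bonnet gravity and cannot be dropped at cubic order. For charged black holes that are stable against tensor modes and have no superluminal vector modes at the horizon, a single radius separates repulsion from attraction. For non-negative couplings only the smallest of any set of coexisting phases can be repulsive, and this happens below a single temperature, which we find in closed form in five dimensions. We also obtain the amplitude of the divergence of $R_N$ at critical points of any order.
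\end{abstract}

\keywords{Black hole thermodynamics, Lovelock gravity, Extended phase space, Ruppeiner geometry, Black hole microstructure, Gravitational perturbations}

\maketitle

\section{Introduction}

Once the cosmological constant is read as a pressure \cite{Kastor}, AdS black holes acquire the phase diagrams of ordinary fluids, with van der Waals transitions \cite{KM} and, in Lovelock gravity, triple and multicritical points \cite{Frassino,WuMann}. Ruppeiner geometry \cite{Ruppeiner} extracts information on the microstructure from this thermodynamics. By an empirical rule, negative scalar curvature indicates dominant attraction and positive curvature indicates repulsion. We use these two words only as names for the two signs. The metric is degenerate for static black holes, so its curvature is normalised, either by the heat capacity $C_V$ \cite{WLM} or by the adiabatic compressibility $\kappa_S$ \cite{DSW}.

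Naveena Kumara \emph{et al.} \cite{Source} used the second normalisation to show that the five-dimensional neutral Gauss-Bonnet black hole is attractive in all its stable states, on both sides of the small-large transition, and that the curvature tends to $-\infty$ at the critical point. Wei and Liu had found the same with the first normalisation \cite{WL19}. Charged Gauss-Bonnet black holes have been studied in other coordinates \cite{Ghosh}, at fixed potential \cite{Zhou}, at fixed charge in $d\ge5$ \cite{WL21a} and near the six-dimensional triple point \cite{WL21b}. There are also results for pure Lovelock theories \cite{Pure}. At fixed charge the small black hole can be repulsive, and the temperature at which this ends on the coexistence curve was computed numerically for sample couplings \cite{WL21a}. Zeros of the curvature have been linked to effective molecular potentials \cite{Potential}, and the amplitude $-1/8$ is known to be universal at ordinary critical points \cite{WLM,Mansoori,Hu}. The results on the sign concern particular theories. We know of no criterion that covers general Lovelock couplings, for which the equation of state can have many turning points.

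Our starting point is that the coupling dependence of the curvature can be expressed through the function that governs gravitational perturbations in the work of Takahashi and Soda \cite{TS,Tak}. The absence of ghosts then implies attraction for all locally stable neutral black holes, which extends the result of Ref.~\cite{Source} to the whole Lovelock family. With charge, we use the fact that the exterior of one black hole passes through the horizon curvatures of all larger ones, so that its stability constrains their thermodynamics. Other links between Lovelock dynamics and thermodynamics have appeared recently. Ref.~\cite{Hao} relates a ghost-free vacuum to the monotonicity of the entropy, and Ref.~\cite{Gannouji} relates the heat capacity of vacuum solutions to hyperbolicity. To our knowledge the link with the Ruppeiner curvature is new.

Section \ref{secone} collects the thermodynamics and the stability conditions. In section \ref{sectwo} we compute the curvature and prove our five results. Section \ref{secthree} discusses them.

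\section{Thermodynamics and Phase Transitions of Lovelock Black Holes}
\label{secone}

We consider Lovelock-Maxwell theory of order $K\le(d-1)/2$ in $d\ge5$ dimensions,
\begin{equation}
I=\frac1{16\pi}\int d^dx\sqrt{-g}\,\Big(\mathcal R-2\Lambda+\sum_{k=2}^K\hat\alpha_k\mathcal L_k-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\Big),
\end{equation}
where the $\mathcal L_k$ are the Euler densities. We set
\begin{equation}
m=d-3,\qquad P=-\frac{\Lambda}{8\pi},\qquad \hat P=\frac{16\pi P}{(d-1)(d-2)},\qquad h(\psi)=\sum_{k=1}^K\alpha_k\psi^k,
\end{equation}
with $\alpha_1=1$ and $\alpha_k=\hat\alpha_k\prod_{i=3}^{2k}(d-i)$. Gauss-Bonnet gravity is $K=2$, $\alpha_2=\alpha$. The spherical solution is $ds^2=-fdt^2+dr^2/f+r^2d\Omega_{d-2}^2$, where \cite{Wheeler,Tak}
\begin{equation}
f=1-r^2\psi(r),\qquad h(\psi)+\hat P=\frac{\mu}{r^{m+2}}-\frac{q^2}{r^{2m+2}}.
\label{master}
\end{equation}
The mass is $M=\omega\mu$, with $\omega=(d-2)\Sigma/16\pi$ and $\Sigma$ the area of the unit $(d-2)$-sphere. The charge parameter $q$ and the couplings are held fixed.

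By a black hole we mean a solution with $P>0$ and a horizon $r_h$ of temperature $T=f'(r_h)/4\pi>0$, such that $f>0$ for $r>r_h$, $\psi$ has a negative limit at infinity, and $h'(\psi(r))>0$ for $r\ge r_h$. The last condition selects the regular Einstein branch. It implies $h'>0$ on $[0,r_h^{-2}]$.

The couplings enter through two functions of a radius $\rho$,
\begin{equation}
w(\rho)=h'(\rho^{-2}),\qquad \sigma(\rho)=-\frac{d\ln w}{d\ln\rho}=\frac{2\psi h''}{h'}\Big|_{\psi=\rho^{-2}}.
\end{equation}
In thermodynamic formulae they are taken at $\rho=r_h$. The mass is the enthalpy $M=U+PV$, and the first law $dM=TdS+VdP$ holds with \cite{Frassino}
\begin{equation}
U=\omega\Big[r_h^{m+2}h(r_h^{-2})+\frac{q^2}{r_h^m}\Big],\qquad
S=4\pi\omega\int_0^{r_h}\rho^mw\,d\rho,\qquad V=\frac{\Sigma r_h^{d-1}}{d-1}.
\label{USV}
\end{equation}
On the branch $h'>0$, Eq.~(\ref{master}) shows that $f(r)>0$ exactly when $U+PV$, evaluated at radius $r$, exceeds $M$.

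Both $U$ and $S$ depend on $V$ alone. Writing a subscript $V$ on $P$, $U$, $S$ or $b$ for a derivative at fixed $T$, the equation of state is
\begin{equation}
P=Tb-U_V=\frac{d-2}{16\pi}\Big[\frac{2(1+\tau)w}{r_h^2}-(m+2)h(r_h^{-2})+\frac{mq^2}{r_h^{2m+2}}\Big],
\label{eos}
\end{equation}
where $b=S_V=(d-2)w/4r_h$ and $\tau=2\pi Tr_h$. The slope of an isotherm is
\begin{equation}
r_h\Big(\frac{\partial P}{\partial r_h}\Big)_T=-\frac{(d-2)w}{8\pi r_h^2}\big[\tau(1+\sigma)-\Delta\big].
\label{slope}
\end{equation}
The first term comes from $Tb$ and the second from $U_V$, with
\begin{align}
\Delta(\rho)&=\frac{Y(\rho)-Y_q}{\rho^{2m}w},\qquad Y_q=m(m+1)q^2,\label{Delta}\\
Y(\rho)&=\rho^{2m}w\,(m-\sigma)=\sum_{k=1}^Kk(d-1-2k)\alpha_k\,\rho^{2(d-2-k)}.\label{Y}
\end{align}
Thus $U_{VV}$ has the sign of $-\Delta$, and $S_{VV}$ has the sign of $-(1+\sigma)$. Since $C_P=-Tb^2/P_V$, the heat capacity is positive and finite exactly when
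\begin{equation}
\tau(1+\sigma)>\Delta .
\label{stable}
\end{equation}
We call such states \emph{locally stable}.

The equilibrium phases at given $(T,P)$ are the global minima of $\mathcal G(V)=U-TS+PV$, and a first order transition occurs when there are several. Suppose that $w>0$ and $\sigma>-1$ at all radii, so that $S_{VV}<0$. For a given $V_1$ define
\begin{equation}
\mathcal U(V)=U(V_1)+U_V(V_1)(V-V_1)-U(V),
\end{equation}
and define $\mathcal S(V)$ from $S$ in the same way. Then $\mathcal S>0$ for $V\neq V_1$. At the pressure $P(T,V_1)$ we have $\mathcal G(V)-\mathcal G(V_1)=T\mathcal S-\mathcal U$. Hence, with
\begin{equation}
\Theta(V_1)=\sup_{V\ne V_1}\frac{\mathcal U(V)}{\mathcal S(V)},
\label{Theta}
\end{equation}
the state $V_1$ is the unique global minimum at that pressure if $T>\Theta$, and is not a global minimum at any pressure if $T<\Theta$. The supremum is finite. Indeed, the ratio extends continuously to $V_1$, is bounded above as $V\to0$, and tends to $U_V(V_1)/b(V_1)$ as $V\to\infty$.

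We also need dynamical stability, which is governed by
\begin{equation}
W(r)=r^mh'(\psi(r)),\qquad \gamma(r)=\frac{rW'}{W}.
\end{equation}
Tensor perturbations of multipole $\ell$ obey \cite{TS,Tak}
\begin{equation}
W'\ddot\phi-\frac f{r^2}\big(r^2fW'\phi'\big)'+\frac{\ell(\ell+d-3)}{(d-4)\,r}fW''\phi=0 .
\end{equation}
The charge and $\Lambda$ enter only through the background. Where $W'<0$ the kinetic term has the wrong sign and the graviton is a ghost. If $W'>0$ but $W''<0$ somewhere, modes of large $\ell$ grow exponentially \cite{Tak}. The squared angular speed of vector gravitons, relative to light, is $\gamma/m$ \cite{Tak,RTW}. We call a black hole \emph{ghost-free} if $W'\ge0$ for $r\ge r_h$, and \emph{tensor-stable} if in addition $W''\ge0$ there. Our proofs use only these inequalities. Einstein gravity has $W=r^m$, and a given Einstein black hole stays tensor-stable when small couplings of any sign are switched on.

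At the horizon $r\psi'=-2\psi-f'/r=-2\psi(1+\tau)$. Therefore
\begin{equation}
\gamma_h\equiv\gamma(r_h)=m-(1+\tau)\sigma .
\label{gammah}
\end{equation}
This identity connects the two kinds of stability.

\section{Ruppeiner Geometry and Microstructure of Lovelock Black Holes}
\label{sectwo}

The line element used in Refs.~\cite{DSW,Source} and the one used in Ref.~\cite{WLM} are, respectively,
\begin{equation}
dl^2=A\,dV^2+\frac{V\kappa_S}{T}dP^2,\qquad dl^2=A\,dV^2+\frac{C_V}{T^2}dT^2,
\end{equation}
with $A=b^2/C_P=-b_V+U_{VV}/T$. The vanishing quantity, $\kappa_S$ or $C_V$, is treated as a small constant. As in Ref.~\cite{Source}, $R_N$ is the limit of $\kappa_SR$ as $\kappa_S\to0$.

In Ruppeiner's sign convention a metric $A\,dV^2+\epsilon B\,dz^2$ has curvature
\begin{equation}
R=\frac{2}{\epsilon\sqrt{AB}}\,\partial_z\frac{\partial_z\sqrt A}{\sqrt B}+O(\epsilon^0).
\end{equation}
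The leading term involves only derivatives with respect to arc length at fixed $V$. Along these lines $dP=b\,dT$, so both line elements reduce to $C\,(d\ln T)^2$, with $C=TVb^2\kappa_S$ or $C=C_V$. Put $\nu=(\partial\ln C/\partial\ln T)_V$ and
\begin{equation}
\xi=\frac{U_{VV}}{P_V}=\frac{Tb_V}{P_V}-1=\frac{\Delta}{\tau(1+\sigma)-\Delta}.
\label{xi}
\end{equation}
The first two derivatives of $A$ with respect to $\ln T$ are $\xi A$ and $-\xi A$. Hence
\begin{equation}
CR\longrightarrow-\tfrac12\,\xi\,(\xi+2+\nu),
\label{general}
\end{equation}
in agreement with the general formula of Ref.~\cite{WLM}. Constant $C_V$ means $\nu=0$. Constant $\kappa_S$ means $\nu=1$, so that
\begin{equation}
R_N=-\frac{\xi(\xi+3)}{2TVb^2}.
\label{RN}
\end{equation}
For locally stable states, Eqs.~(\ref{stable}) and (\ref{xi}) give the sign rules
\begin{align}
\Delta>0\ &\Longrightarrow\ \xi>0\ \Longrightarrow\ R_N<0,\label{ruleA}\\
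\Delta<0,\ \sigma\ge-1\ &\Longrightarrow\ -1\le\xi<0\ \Longrightarrow\ R_N>0.\label{ruleR}
\end{align}
By Eq.~(\ref{general}) both rules hold for every normalisation with $\nu>-1$.

As a check take $d=5$, $q=0$, $\alpha>0$. In the reduced variables of Ref.~\cite{Source}, Eq.~(\ref{RN}) becomes
\begin{equation}
R_N=-\frac{32}{\pi}\sqrt{\frac2{3\alpha}}\;
\frac{V_r^{1/4}\big[3P_rV_r+3(P_r-1)\sqrt{V_r}+5\big]}{(P_r\sqrt{V_r}+3)\big[P_rV_r+(P_r-3)\sqrt{V_r}+1\big]^2}.
\end{equation}
This is the expression printed there, multiplied by $-\alpha^{-1/2}$. The power of $\alpha$ restores the dimension, and the negative sign is the one on which the conclusions of that paper rest.

\medskip\noindent\textbf{Neutral black holes.}
For $q=0$ we have $\Delta=m-\sigma$. Eliminating $\sigma$ with Eq.~(\ref{gammah}) gives
\begin{equation}
\Delta=\frac{m\tau+\gamma_h}{1+\tau},\qquad \tau(1+\sigma)-\Delta=\tau-\gamma_h,\qquad
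\xi=\frac{m\tau+\gamma_h}{(1+\tau)(\tau-\gamma_h)} .
\label{neutral}
\end{equation}
The couplings have disappeared: $\xi$ depends only on $d$, $\tau$ and the graviton speed at the horizon. Local stability reads $\gamma_h<\tau$, and on $0\le\gamma_h<\tau$ the function $\xi$ increases from $m/(1+\tau)$. In Gauss-Bonnet gravity, moreover, $w\Delta=2+(m-2)w>0$ for either sign of $\alpha$. We have proved the following.

\medskip\noindent\emph{Result 1. In any Lovelock theory and any $d\ge5$, a locally stable neutral black hole with $\gamma_h\ge0$, in particular a ghost-free one, satisfies}
\begin{equation}
R_N\le-\frac{(d-3)(d+3\tau)}{2TVb^2\,(1+\tau)^2}<0 .
\label{bound}
\end{equation}
\emph{In Gauss-Bonnet gravity every locally stable neutral black hole has $R_N<0$, with no condition on $\gamma_h$.}
\medskip

Metastable states are included, and no coexistence curve is needed. In particular, no transition between ghost-free neutral phases can change the nature of the interaction.

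The bound is sharp in every odd dimension $d=2K+1$. Take $h=[(1+a\psi)^K-1]/(Ka)$ with $a>0$, and $\hat P=1/(Ka)-\epsilon$ with $\epsilon>0$ small. Then
\begin{equation}
W=\big[Ka(\epsilon r^{2K}+\mu)\big]^{1-1/K},\qquad \gamma=\frac{m\epsilon r^{2K}}{\epsilon r^{2K}+\mu}>0 .
\end{equation}
As $\epsilon\to0$ at fixed $r_h$, we have $\gamma_h\to0$ and $\tau\to r_h^2/a$. Equality in (\ref{bound}) is therefore approached for every value of $\tau$.

To see that the ghost condition is needed, let $d\ge7$ and take, in suitable length units,
\begin{equation}
h=\psi-\beta\psi^2+\tfrac13\psi^3,\qquad \beta>0,\qquad 1-\frac4{(m-2)^2}<\beta^2<1 .
\label{cubic}
\end{equation}
Here $h'>0$ on the whole real line, so Eq.~(\ref{master}) has a unique solution, regular for $r>0$. By the lower bound on $\beta$,
\begin{equation}
w(m-\sigma)=m-2\beta(m-2)\psi+(m-4)\psi^2
\label{quad}
\end{equation}
is negative at some $\psi=r_h^{-2}>0$. At that radius $\Delta<0$ and $\sigma>m$, so (\ref{stable}) and (\ref{ruleR}) hold at every temperature. For large $T$ the pressure is large and $U+PV$ increases on $r\ge r_h$, so the solution is a black hole.

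In $d=7$ we may also choose $\beta^2<5/9$. Then $w(1+\sigma)=1-6\beta\psi+5\psi^2>0$, and $S$ is strictly concave. By Eq.~(\ref{Theta}) the state is the global minimum of $\mathcal G$ at large $T$. Concavity and $S(0)=0$ give $S>Vb$, so its Gibbs energy $U-VU_V-T(S-Vb)$ is also negative at large $T$.

\medskip\noindent\emph{Result 2. In every $d\ge7$ there are cubic Lovelock theories with locally stable neutral black holes that have $R_N>0$. In $d=7$ these can have lower Gibbs energy than thermal AdS and all other static spherical black holes.}
\medskip

So thermodynamic stability alone, even global, does not imply attraction beyond second order. By Result 1, all these repulsive states carry a ghost.

\medskip\noindent\textbf{Charged black holes.}
Let $r_0$ be the largest positive root of $Y(\rho)=Y_q$, or zero if there is none. It does not depend on $T$ or $P$. For couplings of mixed sign there can be several roots. For example, in the theory (\ref{cubic}) with $d\ge8$ and small $q\neq0$, Eq.~(\ref{quad}) gives three, and an attractive window opens below $r_0$. We now show that tensor stability excludes all such windows of positive $\Delta$.

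\medskip\noindent\emph{Result 3. In any Lovelock theory and for any charge, a tensor-stable black hole of radius $r_h$ has}
\begin{equation}
\operatorname{sgn}\Delta(\rho)=\operatorname{sgn}(\rho-r_0)\qquad\text{for all }\rho\ge r_h .
\label{single}
\end{equation}
\emph{If it is also locally stable and $\gamma_h\le m+1+\tau$, then}
\begin{equation}
\operatorname{sgn}R_N=\operatorname{sgn}(r_0-r_h).
\label{signR}
\end{equation}
\medskip

By Eq.~(\ref{gammah}) the condition on $\gamma_h$ is $\sigma\ge-1$. It holds whenever vector gravitons are not superluminal at the horizon, $\gamma_h\le m$. Thus (\ref{signR}) follows from (\ref{single}) and the sign rules. We prove (\ref{single}) in four steps, working in the exterior of the given black hole.

\emph{Step 1: $f$ is increasing.} Differentiating Eq.~(\ref{master}) gives
\begin{equation}
-r^3\psi'=g\equiv\frac NW,\qquad N=(m+2)\mu-\frac{2(m+1)q^2}{r^m}.
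\end{equation}
At the horizon $g=2(1+\tau)>0$. Hence $N$ is positive, non-decreasing and concave on $r\ge r_h$, while $W$ is positive, non-decreasing and convex. It follows that $J=N'W-NW'$ is non-increasing, because $J'=N''W-NW''\le0$. Now
\begin{equation}
\frac{f'}r=\frac g{r^2}-2\psi,\qquad \Big(\frac{f'}r\Big)'=\frac{J}{r^2W^2}.
\end{equation}
The derivative can change sign only from positive to negative, so on any closed interval $f'/r$ attains its minimum at an end point. It is positive at the horizon and wherever $\psi\le0$. Therefore $f'>0$ in the whole exterior.

\emph{Step 2: the exterior samples all larger horizons.} Since $g>0$, the function $\psi$ decreases strictly and vanishes at some $r_*$. On $[r_h,r_*)$ the variable $\rho=\psi^{-1/2}$ increases from $r_h$ to infinity. With $D=r\,d/dr$ define
\begin{equation}
\lambda=D\ln\rho=\frac{g\rho^2}{2r^2},\qquad x=\lambda-1=\frac{f'}{2r\psi},\qquad \eta=D\ln N,\qquad \delta=D\ln g=\eta-\gamma .
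\end{equation}
Here $x>0$ by Step 1, and $\eta,\gamma\ge0$. The definitions give
\begin{equation}
Dx=\lambda(2x+\delta),\qquad D\gamma=\gamma-\gamma^2+\frac{r^2W''}{W}\ge\gamma-\gamma^2 .
\label{flow}
\end{equation}
For $q=0$ the slopes $x,\gamma$ and their flow also appear in Ref.~\cite{Gannouji}. From $W=r^mw(\rho)$ we get $\gamma=m-\lambda\sigma(\rho)$, and so
\begin{equation}
Y(\rho)=\frac{\rho^{2m}W}{r^m}\,\frac{mx+\gamma}{\lambda}>0 .
\label{Yext}
\end{equation}
This proves (\ref{single}) for $q=0$. For $q\ne0$ we have $\eta>0$ and $Y_q=r^{m+1}N'/2=r^{m+2}\eta\lambda W/\rho^2$. Thus
\begin{equation}
\frac{Y(\rho)}{Y_q}=E\,\frac{mx+\gamma}{\delta+\gamma},\qquad E=\frac{(\rho/r)^{2m+2}}{\lambda^2}.
\label{ratio}
\end{equation}

\emph{Step 3: where $\delta\ge mx$, one has $Y<Y_q$.} Let $\delta\ge mx$ at $r=r_1$. Then $J(r_1)>0$. Since $J$ does not increase and $NW$ does not decrease, $\delta/r=J/(NW)$ is positive and non-increasing on $[r_h,r_1]$. On that interval Eq.~(\ref{flow}) gives $Dx>x$, so $x/r$ increases. Hence $\delta\ge mx$ on the whole interval, and there
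\begin{equation}
D\ln E=2\big[(m-1)x-\delta\big]<0 .
\end{equation}
So $E(r_1)\le E(r_h)=(1+\tau)^{-2}<1$. The other factor in Eq.~(\ref{ratio}) is at most one, which proves the claim.

\emph{Step 4: where $\delta<mx$, $Y$ increases.} Equations (\ref{flow}) and (\ref{Yext}) give
\begin{align}
(mx+\gamma)\,D\ln Y&\ge(mx+\gamma)\big[m+2(m-1)x+\gamma-\delta\big]+m(1+x)(2x+\delta)+\gamma-\gamma^2\nonumber\\
&=m(m+2)x+2m^2x^2+m\eta+\gamma\big[1+(3m-2)x-\delta\big].
\end{align}
For $\delta<mx$ every term in the last line is non-negative, and the first is positive.

Steps 3 and 4 show that $dY/d\rho>0$ at every $\rho\ge r_h$ where $Y\ge Y_q$. Since $Y\to\infty$, the function $Y-Y_q$ is either positive on all of $[r_h,\infty)$, or has a single zero there, with negative values before it and positive values after it. This is Eq.~(\ref{single}), and the proof is complete.

The condition on $\gamma_h$ cannot be omitted from (\ref{signR}). Take $d=6$, $\alpha=-1/6$, $q^2=2/9$, $\hat P=1/10$ and $r_h=1$. Then $\tau=2$, $\sigma=-1$, $\Delta=0$, and $W^2$ is proportional to $F=36r^6-26r+5r^{-2}$. For $r\ge1$ we have $F'>0$, and
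\begin{equation}
\tfrac14(2FF''-F'^2)=7776r^{10}-11232r^5+4320r^2-169-520r^{-3}+50r^{-6}
\end{equation}
increases from $225$. This black hole and its neighbours are therefore tensor-stable. Small changes of $\alpha$ and $q$ vary $\sigma$ and $\Delta$ independently. Choosing $\Delta<\tau(1+\sigma)<2\Delta/3<0$ gives a locally stable state with $r_h<r_0$ and $\xi<-3$, hence $R_N<0$.

\medskip\noindent\textbf{The coexistence curve.}
Now let $q\neq0$ and all $\alpha_k\ge0$. Then $\sigma\ge0$, and $Y$ increases from zero to infinity by Eq.~(\ref{Y}). So (\ref{single}) holds at all radii and (\ref{signR}) holds for all locally stable states, with no dynamical assumption.

If radii $r_1<r_2$ have the same $T$ and $P$, the slope (\ref{slope}) vanishes at some $\rho$ between them. There $\Delta=2\pi T\rho(1+\sigma)\ge0$, so $r_2>\rho\ge r_0$. All coexisting phases but the smallest are thus attractive (we count a marginally stable one, with $R_N=-\infty$, as attractive). By Result 3, this argument also covers couplings of any sign if the smallest phase is tensor-stable and has $\gamma\le m$ in its exterior, since then $\sigma=(m-\gamma)/\lambda\ge0$ at all larger radii.

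Let $V_0$ be the volume at $r_0$, and set $T_0=\Theta(V_0)$. This is positive because $U$ is strictly concave for $V>V_0$. For each $P>0$ the function $\mathcal G$ diverges at both ends, so it has global minima. If $V$ and $V'$ are global minima at $P<P'$, adding the two minimality inequalities gives $V'\le V$.

For $T>T_0$, the volume $V_0$ is the only global minimum at $P_0=P(T,V_0)$. For $P>P_0$ all global minima lie below $V_0$, so by the above there is only one. For $P<P_0$ they all lie above $V_0$.

For $T<T_0$, the volume $V_0$ is never a global minimum. At large $P$ the minima lie below $V_0$, because the isotherm is bounded on $V\ge V_0$. At small $P$ they lie above $V_0$, because $U-TS\to-\infty$ as $V\to\infty$. The pressures with a global minimum below $V_0$, and those with one above $V_0$, form two closed non-empty sets that cover $(0,\infty)$. These sets must meet, and by monotonicity they meet in one point.

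\medskip\noindent\emph{Result 4. Let $q\ne0$ and $\alpha_k\ge0$. Among any number of coexisting phases only the smallest can be repulsive. For each $T<T_0=\Theta(V_0)$ there is exactly one pressure at which a repulsive phase coexists with another phase. For $T>T_0$ all coexisting phases are attractive.}
\medskip

Here $\mathcal G$ has been minimised for all $P>0$. If the AdS vacuum exists only below a maximal pressure \cite{Frassino}, black holes realise the part of the phase diagram below that pressure.

For the five-dimensional Gauss-Bonnet black hole $Y=2\rho^4$, which gives the known radius $r_0^4=3q^2$ \cite{Ghosh,WL21a}. With $y=r_h/r_0$ and $\tilde\alpha=\alpha/r_0^2$, Eq.~(\ref{USV}) yields
\begin{equation}
\mathcal U=\frac{\omega r_0^2(y^2-1)^3}{3y^2},\qquad
\mathcal S=\frac{\pi\omega r_0^3}{3}(y-1)^2\big[3y^2+2y+1+6\tilde\alpha(y^2+2y+3)\big].
\end{equation}
The ratio is positive only for $y>1$. There its derivative has the sign opposite to that of
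\begin{equation}
2y^3-(5+18\tilde\alpha)y^2-2y-(1+18\tilde\alpha).
\end{equation}
This cubic is negative at $y=1$ and, by Descartes' rule, has a single positive root $y_0$. Hence
\begin{equation}
T_0=\frac{(y_0-1)(y_0+1)^3}{\pi r_0\,y_0^2\big[3y_0^2+2y_0+1+6\tilde\alpha(y_0^2+2y_0+3)\big]} .
\label{T0}
\end{equation}
For $\tilde\alpha=0.4$ and $1.4$ the roots are $y_0\approx6.3587$ and $15.222$, so that $r_0T_0\approx0.062312$ and $0.028235$. These are the two values found numerically in Ref.~\cite{WL21a}.

\medskip\noindent\textbf{The critical point.}
Finally we return to arbitrary couplings and charge. Let two coexisting phases $V_1<V_2$ merge at a black hole state $(T_c,V_c)$, and put $t=1-T/T_c$. We assume $\sigma\neq-1$ there, that is, $b_V\ne0$. This is automatic for $\alpha_k\ge0$. It is also automatic for $q=0$, where $P_V=0$ reads $(1+\sigma)(1+\tau)=m+1$.

By the equal area law, $\Pi(V)=P(T,V)-P_{\rm coex}$ vanishes at $V_1$ and $V_2$ and has zero integral between them. It therefore has a third zero in between. In the limit,
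\begin{equation}
P(T_c,V)=P_c-c\,(V-V_c)^n+\dots,\qquad c\neq0,\quad n\ge3 .
\end{equation}
Let $L=\max_i|V_i-V_c|$ and $V=V_c+Lz$. Since $P(T,V)=P(T_c,V)-tT_c\,b(V)$, equality of the two pressures gives $t=O(L^{n-1})$. Every sequence approaching the critical point thus has a subsequence on which the positions $z_1,z_2$ of the phases converge and
\begin{equation}
\frac{\Pi}{cL^n}\longrightarrow p(z)=-z^n+\theta z+e,\qquad \theta=-\lim\frac{tT_c\,b_V(V_c)}{cL^{n-1}},
\end{equation}
uniformly with derivatives on $|z|\le1$, for some constant $e$.

One of the limits $z_i$ is $\pm1$, where $p''\ne0$. The three zeros cannot all merge there, so $z_1<z_2$ in the limit. The equal area law then gives $p$ three distinct real zeros. For even $n$ the polynomial $p$ is strictly concave, so $n=2j+1$ is odd.

The derivative $p'$ has only two real zeros, which are opposite. Hence $z_1<0<z_2$ are the outer zeros of $p$, and they are the two global minima of $\Phi(z)=-\int_0^zp$. The inequality $\Phi(-z_i)-\Phi(z_i)=2ez_i\ge0$ for both $i$ forces $e=0$. It follows that $z_{1,2}=\mp1$, $\theta=1$ and $p'(z_i)=-2j$, for every subsequence. In both phases
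\begin{equation}
t\,(\xi+1)=\frac{tTb_V}{P_V}\longrightarrow-\frac{\theta}{p'(z_i)}=\frac1{2j}.
\end{equation}
Substituting in Eq.~(\ref{RN}) gives the last result.

\medskip\noindent\emph{Result 5. At such a critical point $P(T_c,V)-P_c$ vanishes to an odd order $2j+1$, and along both coexisting phases}
\begin{equation}
\lim_{t\to0}\,t^2R_N=-\frac1{8j^2\,T_cV_c\,b(V_c)^2}.
\end{equation}
\medskip

With the $C_V$ normalisation the limit is $-1/(8j^2)$, whose case $j=1$ is the known constant \cite{WLM,Mansoori,Hu}. For the black hole of Ref.~\cite{Source} we get $t^2R_N\to-1/(2\pi\sqrt{6\alpha})$.

\section{Discussions}
\label{secthree}

We have studied the normalised Ruppeiner curvature of spherical Lovelock-AdS black holes without restricting the order, the dimension or the signs of the couplings. There are three main findings. (i) The attraction found for the five-dimensional neutral Gauss-Bonnet black hole \cite{Source,WL19} holds for every locally stable, ghost-free neutral Lovelock black hole, with the explicit bound (\ref{bound}). Repulsive neutral black holes first appear at cubic order, and every locally stable one carries a ghost. (ii) With charge, tensor stability reduces the possibly many sign changes of $\Delta$ to a single one, at a radius independent of temperature and pressure. For non-negative couplings this fixes the interaction at every first order transition, and Eq.~(\ref{T0}) replaces the earlier numerical values in five dimensions. (iii) At critical points of any order with $b_V\neq0$, $R_N$ diverges to $-\infty$ with exponent two and the same amplitude in both phases.

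The sign rules are the same for the $\kappa_S$ and $C_V$ normalisations, which explains the agreement noticed in Ref.~\cite{Source}. Our statements concern the curvature on the two-dimensional state space at fixed charge and couplings, and its reading as a molecular force remains empirical. The proofs use a spherical horizon, and Result 3 uses the radial fall-off of the Maxwell field. We have not addressed hyperbolic horizons, rotation or nonlinear electrodynamics.

\end{document}
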